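\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{{\mathsf T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}[1]{\smallskip\noindent{\it #1}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\LARGE Convergence and Sharp Error Bounds for the\\[4pt]
Corner Transfer Matrix\\[6pt] Renormalization Group Method}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove error bounds for the truncated iteration of the corner transfer
matrix renormalization group (CTMRG) method, for symmetric 2D classical
models with a gap. When $m$ states are kept, the error of the free energy
falls geometrically to a constant times $\tau(m)$, the weight of the exact
density matrix beyond its $m$ largest eigenvalues. The constant depends
only on the gap, and Baxter's variational estimate obeys a matching lower
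bound. When $m$ grows slowly during the run, the method converges to the
exact thermodynamic limit. Truncation is done once in $k$ iterations, where
$k$ is fixed by the gap and equals one if the gap is large. The hypotheses
hold for the Ising model at every noncritical temperature.
\end{abstract}

\noindent{\bf PACS codes:} 05.50.+q, 02.70.-c, 05.10.Cc.
\bigskip

A numerical renormalization group replaces an exponentially large space by
a few well-chosen states. Baxter's corner transfer matrix (CTM) method
\cite{Baxter} and White's density matrix renormalization group \cite{White}
both follow this plan. Nishino and Okunishi combined them into the CTMRG
method, which alternately enlarges a corner of the lattice and truncates it
to $m$ states \cite{NO}. The method is now a standard way to contract
two-dimensional (2D) tensor networks \cite{OV}. It has been accelerated
\cite{Fast} and reformulated as message passing \cite{MP}.

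The evidence that the iteration approaches the right answer has remained
empirical. Chan and Rechnitzer turned its output into rigorous bounds on the
free energy, but did not prove that these bounds become tight \cite{CR};
see also Ref.~\cite{Ono} on certified contraction. Convergence theorems are
known for an untruncated tensor renormalization map at high temperature
\cite{KR}, and for belief propagation, which has no $m$ to increase
\cite{BP}. Finite gapped quantum chains have a provably efficient algorithm
of a different kind \cite{LVV}. Why is the CTMRG method hard to analyze?
Each truncation acts along an entire row, so the usual bound on the error of
the state vector grows with the size of the lattice \cite{VC}. Moreover, the
retained states are chosen from a density matrix that already contains all
earlier errors.

Both difficulties can be overcome by reading one partition function along
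rows and along columns. {\it We show that if the corner and half-row
matrices nearly solve the eigenvalue problems on strips of width $0$, $1$
and $2$, then they nearly solve them on much wider strips.} The three
narrow strips therefore define a distance from the thermodynamic limit.
Enlargement contracts this distance, and truncation increases it in a
controlled way. This yields, to our knowledge, the first convergence theorem
for the truncated CTMRG iteration. It also proves the old rule of thumb that
the error of the free energy is proportional to the discarded weight
\cite{Baxter,White}. We first recall the method for the `interaction round a
face' (IRF) model and state the results. We then prove them, and verify the
hypotheses for the Ising model. We close with the range of validity.

The IRF model has a $q$-state spin on each site and a real weight
$W(a'b'|ab)$ on each face, where $a'b'$ is the upper pair of spins. As in
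Ref.~\cite{NO}, $W$ is invariant under the rotations and reflections of the
square. An {\it edge} $P$, or half-row transfer matrix, consists of
finite-dimensional Euclidean spaces $H_a$, one for each spin value, and
matrices $P_{ab}:H_b\to H_a$ with $P_{ab}^\T=P_{ba}$. Let ${\cal V}_n$ be
the space of families of matrices $X(s):H_{s_n}\to H_{s_0}$, labeled by
$s=(s_0,\dots,s_n)$, with the inner product
$\langle X,Y\rangle=\sum_s\Tr X(s)^\T Y(s)$ and its norm $\|\cdot\|$. The
row-to-row transfer matrix of width $n$ is the symmetric operator
\begin{equation}
(T_nX)(s')=\sum_s\ \prod_{i=1}^n W(s'_{i-1}s'_i|s_{i-1}s_i)\;
P_{s'_0s_0}X(s)P_{s_ns'_n}.
\end{equation}
We write $\lambda_n$ for its largest eigenvalue and $\Omega_n$ for the
corresponding unit eigenvector.

A {\it frame} $F=(P,A,Q)$ consists of a vertical edge $P$, a horizontal edge
$Q$, and a CTM $A=\oplus_aA_a$, where $A_a$ maps the $a$-th space of $Q$
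into $H_a$. The algorithm meets only symmetric frames, with $Q=P$ and
$A=A^\T$, but the proof needs general ones. The bottom of the frame is the
vector
\begin{equation}
\psi_n(s)=A_{s_0}Q_{s_0s_1}\cdots Q_{s_{n-1}s_n}A_{s_n}^\T .
\end{equation}
A bar marks the quantities of the reflected frame $\bar F=(Q,A^\T,P)$. The
partition function of $n\times l$ faces inside the frame is
\begin{equation}\label{dual}
Z(n,l)=\langle\psi_n,T_n^{\,l}\psi_n\rangle
      =\langle\bar\psi_l,\bar T_l^{\,n}\bar\psi_l\rangle ,
\end{equation}
since both expressions are the sum over spins of $\prod W$ times the trace
of the matrices around the rectangle.

A frame provides three estimates. The first is the partition function per
face,
\begin{equation}
\kappa(F)=\frac{Z(0,0)\,Z(1,1)}{Z(0,1)\,Z(1,0)} .
\end{equation}
The second is the sequence $\sigma(F)=(\sigma_1\ge\sigma_2\ge\cdots)\in\ell^2$
of singular values of $\psi_0/\|\psi_0\|$, where
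$\psi_0=\oplus_aA_aA_a^\T$. The $\sigma_i^2$ are the eigenvalues of the
density matrix, the normalized product of four CTMs. The third is the
correlation function $\langle f\rangle_F$. Here $f=\prod_xf_x(s_x)$, with
$|f_x|\le1$, is a product over the sites of an $n\times l$ rectangle; we
insert it into the sum for $Z(n,l)$ and divide by $Z(n,l)$.

The enlargement $F\to F'$ is defined by $H'_a=\oplus_bH_b$ and the blocks
\begin{equation}
(P'_{aa'})_{bb'}=W(ba|b'a')P_{bb'},\qquad
(A'_a)_{bb'}=\sum_xW(ba|xb')P_{bx}A_xQ_{xb'},
\end{equation}
with $Q'$ formed like $P'$. It commutes with reflection. Reading the block
labels as two more spins identifies ${\cal V}'_n$ with ${\cal V}_{n+2}$.
Then $T'_n=T_{n+2}$ and $\psi'_n=T_{n+2}\psi_{n+2}$, so that the frame
$F^{(j)}$ obtained by $j$ enlargements has
\begin{equation}\label{grow}
T^{(j)}_n=T_{n+2j},\qquad \psi^{(j)}_n=T_{n+2j}^{\,j}\,\psi_{n+2j}.
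\end{equation}

The $N$-th cycle of the CTMRG method takes a symmetric frame $F_{N-1}$ to
$F_N$ in three steps. (I) Enlarge the frame $k$ times, and call the result
$(P,A,P)$. (II) Choose an orthogonal projector $\Pi=\oplus_a\Pi_a$.
(III) Replace $P$ by $\Pi P\Pi$ and $A$ by $\Pi A\Pi$, restricted to the
range of $\Pi$. We allow two rules in step (II).
\begin{itemize}
\item[(a)] All $H_a$ are the same space, and each $\Pi_a$ keeps the $m_N$
leading eigenvectors of $\sum_aA_a^4$. With $k=1$ this is the algorithm of
Ref.~\cite{NO}.
\item[(b)] $\Pi$ keeps the $m_N$ leading eigenvectors of $\oplus_aA_a^4$,
as in Baxter's method.
\end{itemize}
With $\Pi^\perp=1-\Pi$, the discarded weight satisfies
\begin{equation}\label{disc}
\epsilon_N=\frac{\Tr\Pi^\perp A^4}{\Tr A^4}\le
\sum_{i>m_N}\sigma_i\bigl(F_{N-1}^{(k)}\bigr)^2 .
\end{equation}
This is an equality for rule (b). Rule (a) does at least as well, because
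the span of the vectors chosen by rule (b) is one of its candidates.

The boundary condition is a symmetric frame $F_{\rm in}$. Our hypotheses
concern only its exact, untruncated matrices.
\begin{itemize}
\item[(H1)] There is $\theta\in(0,1)$ such that, for all large $n$,
$\lambda_n$ is positive and simple, and the other eigenvalues of $T_n$ have
modulus at most $\theta\lambda_n$.
\item[(H2)] For $n\le3$, the angle between $\psi_n^{(j)}$ and the line of
$\Omega_{n+2j}$ tends to zero as $j\to\infty$.
\end{itemize}
The second is a precise form of Baxter's assumption that two large corners
make up the leading eigenvector. No rate is required. We shall see that
the three estimates of $F_{\rm in}^{(j)}$ have limits $\kappa_*$, $\sigma_*$
and $\langle f\rangle_*$, with $\kappa_*=\lim\lambda_n^{1/n}$. Put
\begin{equation}
\tau(m)=\sum_{i>m}\sigma_{*i}^2,\qquad g=1-\theta .
\end{equation}
Throughout, $C$ is a sufficiently large number of the form $C_0g^{-p_0}$
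with absolute $C_0$ and $p_0$, and may change from line to line. We write
$c$ for the reciprocal of such a number, and $O(x)$ for a quantity of
modulus at most $Cx$. These constants do not otherwise depend on $W$, nor on
$q$, $m$ or $N$.

\head{Theorem 1.}{\it Assume (H1) and (H2), and let $\theta^k\le c$. Start
from $F_0=F_{\rm in}^{(j_0)}$, where $j_0$ exceeds a threshold that depends
only on $W$ and $F_{\rm in}$. For either rule, put
\begin{equation}
t_i=\min\{\epsilon_i,\tau(m_i)\},\qquad
\Delta_N=2^{-N}+\sum_{i=1}^N2^{\,i-N}t_i .
\end{equation}
If $t_1+\dots+t_N\le c$, then
\begin{gather}
|\ln\kappa(F_N)-\ln\kappa_*|\le C\Delta_N,\qquad
\|\sigma(F_N)-\sigma_*\|^2\le C\Delta_N,\label{main}\\
|\langle f\rangle_{F_N}-\langle f\rangle_*|^2\le C(n+l+1)\Delta_N ,
\label{mainf}
\end{gather}
where Eq.\ref{mainf} holds whenever its right side is at most $1$.}
\medskip

The theorem can be read in three ways. For fixed $m$ it gives
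\begin{equation}\label{fixed}
|\ln\kappa(F_N)-\ln\kappa_*|\le C\,[\,2^{-N}+\tau(m)\,]
\qquad\mbox{for all }N\le c/\tau(m).
\end{equation}
Thus about $\log_2[1/\tau(m)]$ cycles, each of cost proportional to $m^3$,
reach the accuracy $C\tau(m)$. Secondly, if $m_N$ grows so that
$\sum_N\tau(m_N)\le c$, all three estimates converge to their exact values.
Thirdly, since $t_i\le\epsilon_i$, the errors are bounded by the weights
that the run has actually discarded.

The condition on $k$ is met by some $k$ of order $g^{-1}\ln(2/g)$, and by
$k=1$ when $\theta$ is below an absolute constant $\theta_0$. The first
$j_0$ iterations need no special treatment when $m$ is large, because
nothing is discarded until the dimension exceeds $m$.

The order $\tau(m)$ is sharp. Any CTM of rank $m$ obviously has
$\|\sigma-\sigma_*\|^2\ge\tau(m)$. For the free energy, consider Baxter's
variational estimate $\lambda_1/\lambda_0$, which is the lower bound used in
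Ref.~\cite{CR}.

\head{Theorem 2.}{\it In Theorem 1, use rule (b) with fixed $m$. If
$\tau(m)>0$ and $\log_2[1/\tau(m)]\le N\le c/\tau(m)$, the edge of $F_N$
satisfies}
\begin{equation}\label{two}
c\,\tau(m)\le\ln\kappa_*-\ln(\lambda_1/\lambda_0)\le C\,\tau(m).
\end{equation}

We now introduce the distance on which the proofs rest. Let $r_n$ be the
tangent of the angle between $\psi_n$ and the line of $\Omega_n$, and define
\begin{equation}
d(F)=\max\{r_0,r_1,r_2,\bar r_0,\bar r_1,\bar r_2\}.
\end{equation}
For $0\le\beta\le g/16$, call an edge {\it $\beta$-regular} if, for every
$n\ge0$, $\lambda_n$ is positive and simple, the other eigenvalues of $T_n$
have modulus at most $\theta e^\beta\lambda_n$, and
$\lambda_{n+2}\lambda_n\le e^{2\beta}\lambda_{n+1}^2$. A frame is
$\beta$-regular, or simply regular, if both of its edges are. Note that
$\theta e^\beta\le\vartheta:=\sqrt\theta\le1-g/2$.

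We need three facts about such a transfer matrix $T$, with leading pair
$(\lambda,\Omega)$. Let a vector $\psi$ make the angle $\varphi$ with the
line of $\Omega$. Put $r=\tan\varphi$,
$\mu=\langle\psi,T\psi\rangle/\|\psi\|^2$ and
$u=\|(T-\mu)\psi\|^2/\|\mu\psi\|^2$. Then
\begin{gather}
\langle\psi,T^l\psi\rangle=\langle\psi,\Omega\rangle^2\lambda^l(1+\zeta_l),
\quad|\zeta_l|\le r^2\quad\mbox{for all }l\ge0,\label{mom}\\
(g/2)\sin^2\varphi\le1-\mu/\lambda\le2\sin^2\varphi,\label{ray}\\
r^2\le32\,u/g^2\quad\mbox{if }\mu\ge(1-g/4)\lambda .\label{var}
\end{gather}
The first two follow by expanding $\psi$ in eigenvectors. For the third,
$\mu$ is at least $g\lambda/4$ away from every eigenvalue other than
$\lambda$, so $u\ge(g/4)^2\sin^2\varphi$, while $\sin^2\varphi\le1/2$ by
Eq.\ref{ray}. We also use that $\psi/\|\psi\|$ is within $r$ of $\pm\Omega$,
and that applying $T$ multiplies $r$ by at most $\vartheta$. For
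$\psi=\psi_n$ we have
\begin{equation}
\mu_n=\frac{Z(n,1)}{Z(n,0)},\qquad
1+u_n=\frac{Z(n,0)Z(n,2)}{Z(n,1)^2},\qquad \kappa(F)=\frac{\mu_1}{\mu_0}.
\end{equation}

The key point is that $u_n$ involves only rectangles of height at most $2$,
however large $n$ is. By Eq.\ref{dual}, these are narrow strips in the other
direction. The exchange of the two directions is a classical device; it
underlies the bounds of Calkin and Wilf \cite{CW} and a recent finite test
for a transfer matrix gap \cite{Grover}. A two-site variance has also been
used as a practical substitute for the full variance \cite{Hubig}.

\head{Lemma 1.}{\it Let $F$ be regular with $d=d(F)\le c$, and put
$v=\ln(\bar\lambda_0\bar\lambda_2/\bar\lambda_1^2)$. Then $0\le v\le Cd^2$,
and}
\begin{align}
\ln(\mu_{n+1}/\mu_n)&=\ln\kappa(F)+O(d^2)&&\mbox{\it for all }n,\label{lin}\\
r_n^2&\le C(d^2+nv)&&\mbox{\it if }nd^2\le c.\label{wide}
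\end{align}

\pf{Proof.}Apply Eq.\ref{mom} to the last expression in Eq.\ref{dual}. For
$l=0,1,2$ we get $Z(n,l)>0$ and
\[
\ln Z(n,l)=\alpha_l+n\ln\bar\lambda_l+O(d^2),
\]
uniformly in $n$, with $\alpha_l$ independent of $n$. This gives
Eq.\ref{lin}, and also $\ln(1+u_n)=\alpha+nv+O(d^2)$ with a constant
$\alpha$. Since $u_n\ge0$ for all $n$, we have $v\ge0$. Equation \ref{mom}
for $\psi_0$ and $\psi_1$ gives $u_0,u_1=O(d^2)$. Hence $\alpha$ and $v$ are
$O(d^2)$, and $u_n\le C(d^2+nv)$ when $nd^2\le c$.

We prove Eq.\ref{wide} by induction; it is trivial for $n\le2$. Suppose that
it holds at $n$, and that $(n+1)d^2\le c$. Equations \ref{lin} and
\ref{ray}, the bound $\mu_{n-1}\le\lambda_{n-1}$, and regularity give
\[
\mu_{n+1}=\frac{\mu_n^2}{\mu_{n-1}}\,e^{O(d^2)}
\ge(1-2r_n^2)^2\,e^{-2\beta-Cd^2}\lambda_{n+1}.
\]
As $2\beta\le g/8$, this exceeds $(1-g/4)\lambda_{n+1}$ when $c$ is small.
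Then Eq.\ref{var} gives Eq.\ref{wide} at $n+1$. The constant comes only from
Eq.\ref{var} and the bound on $u_{n+1}$, so it does not grow with $n$.\done

The next lemma shows that enlargement contracts $d$, and that $d$ controls
the physical errors.

\head{Lemma 2.}{\it Let $F=(P,A,Q)$ be regular with $d=d(F)\le c$. Then
\begin{equation}\label{contr}
d_j:=d(F^{(j)})\le C\theta^{j/4}d\qquad\mbox{for all }j.
\end{equation}
The estimates of $F^{(j)}$ have limits $\kappa_\infty$, $\sigma_\infty$ and
$\langle f\rangle_\infty$, and
\begin{gather}
|\ln\kappa(F)-\ln\kappa_\infty|\le Cd^2,\qquad
\|\sigma(F)-\sigma_\infty\|\le Cd,\label{err}\\
|\langle f\rangle_F-\langle f\rangle_\infty|\le C\sqrt{n+l+1}\;d
\qquad\mbox{if }(n+l+1)d^2\le c.\label{errf}
\end{gather}
We have $\kappa_\infty=\lim\lambda_{n+1}/\lambda_n$. The limits are
determined by $P$ alone, and also by $Q$ alone.}

\pf{Proof.}By Eq.\ref{grow}, enlargement preserves $\beta$-regularity. By
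Eq.\ref{grow} and Lemma 1 for $F$ and $\bar F$, we have
$d_j\le C\sqrt{j+1}\,\vartheta^jd$ whenever $(2j+2)d^2\le c$. Choose
$j_1\le C$ at which this bound is at most $\vartheta^{j_1/2}d$, and take $d$
so small that the bound is valid up to $j_1$. Repeating it in blocks of
$j_1$ enlargements gives Eq.\ref{contr}.

We next bound the change of each estimate in one enlargement. Equations
\ref{ray} and \ref{wide} show that $\kappa(F')$ and $\mu_3/\mu_2$ both equal
$(\lambda_3/\lambda_2)e^{O(d^2)}$. By Eq.\ref{lin}, $\ln\kappa$ therefore
changes by $O(d^2)$.

For $\sigma$, let $B_a$ be the column of blocks $(A_bQ_{ba})_b$, which is
the corner with one column added, and let $B=\oplus_aB_a$. Then
$B^\T B=\bar T_0\bar\psi_0$, while $BB^\T$ is $\psi_2$, read as an element
of ${\cal V}'_0$. Normalize the five matrices
\[
\psi_0=AA^\T,\qquad\bar\psi_0=A^\T A,\qquad B^\T B,\qquad BB^\T,\qquad
T_2\psi_2=\psi'_0 .
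\]
The first and second have the same nonzero singular values, and so do the
third and fourth. The second and third differ by at most $2d$ in norm, and
so do the fourth and fifth. The $\ell^2$ distance between the singular
values of two matrices is at most the norm of their difference
\cite{Mirsky}. Hence $\sigma$ changes by at most $4d$.

For $f$, write
$\langle f\rangle_F=\langle\psi_n,M\psi_n\rangle/
\langle\psi_n,T_n^{\,l}\psi_n\rangle$. Here $M$ is a product of $l$ factors
$T_n$ and of diagonal contractions, so its operator norm is at most
$\lambda_n^l$. For $r_n\le1/2$ it follows that
\begin{equation}\label{strip}
\langle f\rangle_F=\lambda_n^{-l}\langle\Omega_n,M\Omega_n\rangle+O(r_n).
\end{equation}
Adding one row at the top and one at the bottom replaces $\psi_n$ by
$T_n\psi_n$, and so changes the expectation by $O(r_n)$. Adding one column
on each side then changes it by $O(\bar r_{l+2})$. The result is
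$\langle f\rangle_{F'}$, and by Lemma 1 the total change is
$O(\sqrt{n+l+1}\,d)$.

Summing these changes over $F^{(j)}$ with Eq.\ref{contr} proves
Eqs.\ref{err} and \ref{errf}. The limit $\langle f\rangle_\infty$ exists for
every $f$, because $(n+l+1)d_j^2\le c$ for large $j$. Equations \ref{ray}
and \ref{lin} for $F^{(j)}$, with $n=0,1$, give
$\lambda_{n+1}/\lambda_n\to\kappa_\infty$. The sequence $\sigma_\infty$ is
the limit of the singular values of $\Omega_{2j}\in{\cal V}_0^{(j)}$, and
$\langle f\rangle_\infty$ is the limit of the first term of Eq.\ref{strip}
for $F^{(j)}$. These expressions involve only $P$. By Eq.\ref{dual} the
frame $\bar F$ has the same estimates, with $f$ reflected, so the limits can
equally be computed from $Q$.\done

The last statement suggests truncating one edge at a time. The other edge
is then untouched, and the thermodynamic limit cannot move at all.

\head{Lemma 3.}{\it Let $F=(P,A,Q)$ be $\beta$-regular with
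$\beta\le g/32$. Let $\Pi=\oplus_a\Pi_a$ be an orthogonal projector on
$\oplus_aH_a$, and put $\eta=\|\Pi^\perp\psi_0\|/\|\psi_0\|$. If
$h=d(F)+\eta\le c$, then $\tilde F=(\Pi P\Pi,\Pi A,Q)$ is
$(\beta+Ch^2)$-regular, satisfies $d(\tilde F)\le Ch$, and has the same
limits as $F$.}

\pf{Proof.}Rescale $A$, $P$ and $Q$ so that
$\|\psi_0\|=\|\bar\psi_0\|=\lambda_0=\bar\lambda_0=1$. For every $n$,
\begin{equation}\label{stat}
\|T_0^{\,n}\psi_0-\psi_0\|\le2d,\qquad
\|\bar\psi_n\|^2=\langle\psi_0,T_0^{\,n}\psi_0\rangle\ge1-2d^2,
\end{equation}
and the same holds for $\bar F$.

First we show that $\Pi$ nearly preserves the leading eigenvectors of all
widths. We have
\begin{equation}\label{corner}
\|A^\T\Pi^\perp A\|=\|\Pi^\perp\psi_0\Pi^\perp\|\le\eta,\qquad
\langle A^\T\Pi^\perp A,\bar\psi_0\rangle=\eta^2 .
\end{equation}
Together with Eq.\ref{stat}, this gives
\[
\|\Pi^\perp\psi_n\|^2
=\langle A^\T\Pi^\perp A,\bar T_0^{\,n}\bar\psi_0\rangle
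\le\eta^2+2d\eta\le(\eta+d)^2 ,
\]
so that $\|\Pi^\perp\psi_n\|/\|\psi_n\|\le\eta+2d$. Let $\Pi$ act on the
enlarged spaces through the original ones, as $\Pi'_a=\oplus_b\Pi_b$, and
let $\eta_j$ be the value of $\eta$ for $F^{(j)}$. The bound just proved,
applied to $F^{(j)}$, gives $\eta_{j+1}\le\eta_j+4d_j$ and
$\|\Pi^\perp\Omega_{n+2j}\|\le\eta_j+3d_j$ for $n\le2$. By Eq.\ref{contr},
$\|\Pi^\perp\Omega_n\|\le Ch$ for all $n$. The mirror map
$X(s_0,\dots,s_n)\to X(s_n,\dots,s_0)^\T$ commutes with $T_n$, and so takes
$\Omega_n$ to $\pm\Omega_n$. The same bound therefore holds for
$\Omega_n\Pi^\perp$, and
\begin{equation}\label{keep}
\|\Omega_n-\Pi\Omega_n\Pi\|\le Ch\qquad\mbox{for all }n.
\end{equation}

The transfer matrix $\tilde T_n$ of $\tilde F$ is the compression of $T_n$
to the subspace $\Pi{\cal V}_n\Pi$. Equations \ref{keep} and \ref{ray} give
$e^{-Ch^2}\lambda_n\le\tilde\lambda_n\le\lambda_n$. By Cauchy's interlacing
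theorem, the other eigenvalues of $\tilde T_n$ have modulus at most
$\theta e^\beta\lambda_n$. This proves the regularity.

Now let $n\le2$. The vector $\tilde\psi_n=\Pi\psi_n\Pi$ makes an angle
$O(h)$ with $\Omega_n$, by Eq.\ref{keep}. Its Rayleigh quotient is thus at
least $(1-Ch^2)\tilde\lambda_n$, and Eq.\ref{ray} for $\tilde T_n$ gives
$\tilde r_n\le Ch$.

In the other direction $\bar T_n$ is unchanged, but $n+1$ projectors are
inserted into $\bar\psi_n=A^\T P\cdots PA$. With spin labels suppressed, the
old vector minus the new one is $\sum_{i=0}^nY_i$, where
$Y_i=A^\T(\Pi P)^i\,\Pi^\perp P^{n-i}A$. Summing over the spins on either
side of $\Pi^\perp$, we get
\[
\|Y_i\|^2=\langle\Pi^\perp L_i\Pi^\perp,\
\Pi^\perp(T_0^{\,n-i}\psi_0)\Pi^\perp\rangle,\qquad
L_0=\psi_0,\quad L_{i+1}=T_0(\Pi L_i\Pi).
\]
Since $T_0$ is a contraction and $\|\Pi\psi_0\Pi-\psi_0\|\le2\eta$,
Eq.\ref{stat} gives $\|L_{i+1}-\psi_0\|\le\|L_i-\psi_0\|+2h$. The two
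factors of the inner product therefore have norms at most $5h$ and $2h$.
So $\bar\psi_n$ changes by $O(h)$, and $d(\tilde F)\le Ch$. Finally, $F$ and
$\tilde F$ share the edge $Q$, and have the same limits by Lemma 2.\done

It remains to alternate contraction and truncation. This last step is
familiar from low-rank iterations in a fixed normed space \cite{Low}. Here
the spaces change at every cycle, and $d$ takes the place of the norm.

\pf{Proof of Theorem 1.}By (H2), $d(F_{\rm in}^{(j)})\to0$. The proof of
Eq.\ref{lin} used only Eq.\ref{mom}, so it applies to these frames under
(H1). They also satisfy $\mu_n/\lambda_n\to1$ for $n\le3$. Hence the exact
eigenvalues obey $\lambda_{n+2}\lambda_n/\lambda_{n+1}^2\to1$ along both even
and odd $n$. For large $j_0$, therefore, $F_0$ is $\beta_0$-regular with
$\beta_0\le c$ and $d(F_0)\le c$. Its limits in Lemma 2 are $\kappa_*$,
$\sigma_*$ and $\langle f\rangle_*$.

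Write $x_N=d(F_N)$. Suppose that $F_{N-1}$ is $\beta_{N-1}$-regular, has
these limits, and has $\beta_{N-1}$ and $x_{N-1}$ small enough for the
lemmas. The frame $G=F_{N-1}^{(k)}=(P,A,P)$ has
$d(G)\le C\theta^{k/4}x_{N-1}$. Equations \ref{disc} and \ref{err} give
$\sqrt{\epsilon_N}\le\sqrt{\tau(m_N)}+Cd(G)$, and so
\[
\eta=\sqrt{\epsilon_N}\le\sqrt{t_N}+Cd(G).
\]
Apply Lemma 3 to $G$, and reflect the result to get $(P,A\Pi,\Pi P\Pi)$. The
vector $\psi_0$ of this frame is $A\Pi A$. By Eq.\ref{corner} it is within
$\eta\|A^2\|$ of $A^2$, so the new value of $\eta$ is at most
$2\eta/(1-\eta)$. A second use of Lemma 3 produces $F_N$. Thus $F_N$ has the
exact limits, and $x_N\le C_1(\theta^{k/4}x_{N-1}+\sqrt{t_N})$ with $C_1$
independent of $k$. If $4C_1^2\theta^{k/2}\le1$, we obtain
\begin{equation}\label{rec}
x_N^2\le\tfrac12x_{N-1}^2+2C_1^2t_N,\qquad
\beta_N\le\beta_{N-1}+C(x_{N-1}^2+t_N).
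\end{equation}
Summation gives
$\beta_N+\sum_{i\le N}x_i^2\le\beta_0+C(x_0^2+\sum_{i\le N}t_i)$. So the
smallness conditions persist as long as $\sum_it_i\le c$, which closes the
induction. Equation \ref{rec} gives $x_N^2\le C\Delta_N$, and Lemma 2 gives
Eqs.\ref{main} and \ref{mainf}.\done

For the lower bound we show that a vector built from $m$ states loses a
weight of order $\tau(m)$ in every segment of bounded length.

\pf{Proof of Theorem 2.}Write $\tau=\tau(m)$ and $F=F_N$. The conditions on
$N$ imply $\tau\le c$ and $d(F)^2\le C\tau$. The upper bound follows from
Eqs.\ref{ray} and \ref{err}.

Reading a cylinder along its axis gives
$\Tr T_n^{\,l}=\langle\phi,S^n\phi\rangle$. Here $S$ is the symmetric
transfer matrix of a ring of $l$ spins, and
$\phi(s)=\Tr P_{s_1s_2}\cdots P_{s_ls_1}$. For even $l$, Jensen's inequality
gives $(\Tr T_2^{\,l}/\Tr T_0^{\,l})^j\le\Tr T_{2j}^{\,l}/\Tr T_0^{\,l}$.
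Letting $l\to\infty$ and then $j\to\infty$, we get
$\lambda_2/\lambda_0\le\kappa_*^2$, as in Refs.~\cite{CW,CR}. Hence
$\ln\kappa_*-\ln(\lambda_1/\lambda_0)\ge v/2$, and it suffices to prove
$v\ge c\tau$.

We shall choose integers $j,w,p\le C$, put $n=pw$, and derive a contradiction
from $(n+2j)v\le\tau$. Let $\Phi$ be the vector $\psi_{n+2j}$ of $F$. From
here on, $T_0$, $\psi_0$ and $\Omega_0$ refer to $F^{(j)}$, scaled so that
$\|\psi_0\|=\lambda_0=1$. Let $\Psi$ be its vector $\psi_n$; note that
$\|\Psi\|\le1$. By Eqs.\ref{wide} and \ref{grow}, $\Phi$ and $\Psi$ make
angles $O(\sqrt\tau)$ with the same eigenvector. So $\Psi$ is within
$h=C_2\sqrt\tau$ of a multiple of $\Phi$, where $C_2\ge1$ is independent of
$j$ and $n$.

For $0\le i\le n$, regard a vector in ${\cal V}_n^{(j)}$ as a block-diagonal
matrix `at site $i$'. The blocks are labeled by $s_i$, the rows by all
indices to its left, and the columns by all indices to its right. At every
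site $\Phi$ has rank at most $m$, since it factors through the space
$\oplus_aH_a$ of $F$. Let $E_i$ be left multiplication by the projector onto
its column space. Fixing $s_i$ in a column at site $i+1$ gives a column at
site $i$, so $E_{i+1}\le E_i$. Since $E_i\Phi=\Phi$, we have
$\|(1-E_i)\Psi\|\le h$.

At site $i$ we have $\Psi=UV$ with $U^\T U=R_i$ and $VV^\T=R_{n-i}$, where
$R_i=T_0^{\,i}\psi_0$. Each $R_i$ is positive semidefinite and, with a
suitable sign of $\Omega_0$, lies within $d_j$ of $\Omega_0$. We take $j$ so
large that $d_j\le h$. The matrix $D=U^\T(1-E_i)U$ satisfies
$0\le D\le R_i$ and $0\le\langle D,R_{n-i}\rangle\le h^2$. Therefore
$\|D\|^2\le\langle D,R_i\rangle\le h^2+2h\|D\|$. It follows that
$\|D\|\le3h$ and $|\langle D,\Omega_0\rangle|\le4h^2$.

Let $i+w\le n$. At site $i+w$, the two factors of $E_i\Psi$ have the Gram
matrices $L=R_{i+w}-T_0^{\,w}D$ and $R=R_{n-i-w}$, and
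\[
\|L-R\|\le\delta:=2d_j+4h^2+3\vartheta^wh .
\]
The squared singular values of $E_i\Psi$ at that site are the eigenvalues of
$R^{1/2}LR^{1/2}$. Let $J$ project onto all but the $m$ leading eigenvectors,
and put $y=\|JR\|$. Equation \ref{err} gives $y\ge\sqrt\tau-Cd_j$. Since
$\|R^{1/2}JR^{1/2}\|=\|JRJ\|\le y$, the squared distance from $E_i\Psi$ to
any matrix of rank at most $m$ is at least
\[
\langle L,R^{1/2}JR^{1/2}\rangle\ge y^2-\delta y .
\]
By Eq.\ref{contr} we can choose $j,w\le C$ such that $\delta\le\sqrt\tau/8$
and $y\ge7\sqrt\tau/8$ whenever $\tau\le c$. The vector $E_{i+w}\Psi$ has
rank at most $m$ at site $i+w$, and so $\|(E_i-E_{i+w})\Psi\|^2\ge\tau/2$.

The projectors $E_i-E_{i+w}$ with $i=0,w,\dots,(p-1)w$ are mutually
orthogonal, and their sum is at most $1-E_n$. Hence
$p\tau/2\le h^2=C_2^2\tau$, which is false for an integer $p>2C_2^2$. Once
$j$, $w$ and $p$ are fixed, $\tau\le c$ also ensures that Lemma 1 applies at
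width $n+2j$. We conclude that $v>\tau/(n+2j)\ge c\tau$.\done

We now apply the theorems to specific models. Suppose that $W$ is positive,
and that $F_{\rm in}$ consists of positive numbers $P_{ab}$ and $A_a$. In a
strip of width $n$, fix row $0$ to $s$ and row $l$ to $t$. Assume the
following mixing property: any change of $t$ alters the joint distribution
of any three spins in row $1$ by at most $\Gamma_0(n+1)\theta^l$ in total
variation, where $\Gamma_0$ depends only on the model. Changing one spin of
$s$ multiplies $T_n^{\,l}(t,s)$ by the expectation of a function of at most
three spins in row $1$, and this function lies between two positive
constants. The logarithm of the multiplier therefore varies with $t$ by at
most $\Gamma_1(n+1)\theta^l$, for another constant $\Gamma_1$. Changing the
spins one at a time, we find positive vectors $\xi$ and $\xi'$ such that
\begin{equation}\label{rank}
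e^{-\Gamma}\le\frac{T_n^{\,l}(t,s)}{\xi(t)\,\xi'(s)}\le e^{\Gamma},
\qquad\Gamma=\Gamma_1(n+1)^2\theta^l .
\end{equation}
Thus $T_n^{\,l}$ is within $(e^\Gamma-1)\lambda_n^l$ of a rank-one matrix in
operator norm, and the limit $l\to\infty$ gives (H1). Also, $T_n^{\,l}$ maps
both positive vectors $\psi_n$ and $\Omega_n$ to multiples of $\xi$, up to
factors $e^{\pm\Gamma}$ in each component. At width $n+2j$ and $l=j$ we have
$\Gamma\to0$, which gives (H2).

Dobrushin's comparison theorem gives the mixing property whenever
Dobrushin's coefficient is at most $\theta<1$ \cite{Georgii}. The
coefficient tends to zero as $W$ and $P$ approach constants. {\it The
algorithm of Ref.~\cite{NO}, with $k=1$, therefore obeys Theorem 1 for every
symmetric IRF model with finite interactions at sufficiently high
temperature.}

For the ferromagnetic Ising model with coupling $K$ we can go up to the
critical coupling $K_c$ from both sides. For $K<K_c$ take the free boundary
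$P_{ab}=e^{Kab/2}$, $A_a=1$, and any magnetic field. Ding, Song and Sun
proved that, on any finite graph, the change of a local magnetization
between plus and minus boundary spins is largest when all other fields
vanish; infinite fields are allowed \cite{DSS}. We apply this with row $l$
as the boundary. By Griffiths' inequality, the change in row $1$ is then at
most twice the zero-field magnetization at the center of a square with plus
boundary at distance $l-1$. This decays exponentially in $l$ for $K<K_c$
\cite{ABF}. A monotone coupling bounds the total variation by the sum of
the changes at the three sites, and the mixing property follows.

For $K>K_c$ and zero field, take the plus boundary
$P_{ab}=e^{K/2}\delta_{a+}\delta_{b+}$, $A_a=\delta_{a+}$. The
Kramers--Wannier transformation \cite{KW} maps the nonzero part of $T_n$ to
a multiple of $YY^\T$, restricted to the spin-flip even sector of $n$ dual
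spins. In terms of their Pauli matrices,
\begin{equation}
Y=\exp\Bigl(\frac K2\sum_{i=1}^n\hat\sigma_i^x\Bigr)
\exp\Bigl(\frac{K^*}2\sum_{i=1}^{n-1}\hat\sigma_i^z\hat\sigma_{i+1}^z\Bigr),
\qquad\tanh K^*=e^{-2K}.
\end{equation}
The vector $\psi_n$ becomes a constant vector. Now $Y^\T Y$ is proportional
to the free-boundary transfer matrix at $K^*<K_c$, and $Y$ has positive
entries. So $(YY^\T)^l=Y(Y^\T Y)^{l-1}Y^\T$ also satisfies Eq.\ref{rank}.
Its leading eigenvector is positive and hence even, and (H1) and (H2)
follow as before. Theorems 1 and 2 thus hold for the Ising model at every
noncritical temperature, with $k=1$ at sufficiently high and at
sufficiently low temperature.

We finally discuss the range of the results. Under (H1) and (H2), $\tau(m)$
decays at least as a power of $m$. Indeed, the rank of the corner of
$F_0^{(j)}$ grows at most like $q^j$, while its spectrum converges
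exponentially. A polynomial growth of $m_N$ is therefore enough for
convergence. For integrable models the known CTM spectra give the faster law
$\ln\tau(m)\sim-{\rm const}\times(\ln m)^2$ \cite{Baxter,OHA}, and
Eq.\ref{fixed} transfers any such law to the algorithm. Positivity of $W$
entered only in the examples, so the theorems also apply to weights of both
signs whenever (H1) and (H2) hold.

Three questions remain open. When the gap is small our proof needs $k>1$,
which multiplies the cost by a power of $q^k$, independent of $m$; we do not
know whether $k=1$ always suffices. For fixed $m$ we control the first
$c/\tau(m)$ cycles. This is far more than the $\log_2[1/\tau(m)]$ cycles
that are needed, but we do not prove that the matrices themselves reach a
fixed point. Lastly, the constants diverge as the gap closes, so the
critical point is not covered.

\begin{thebibliography}{99}
\bibitem{Baxter} R.~J.~Baxter, J. Stat. Phys. {\bf 19} (1978) 461;
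{\it Exactly Solved Models in Statistical Mechanics} (Academic Press, 1982),
Chap.~13.
\bibitem{White} S.~R.~White, Phys. Rev. Lett. {\bf 69} (1992) 2863;
Phys. Rev. B {\bf 48} (1993) 10345.
\bibitem{NO} T.~Nishino and K.~Okunishi, J. Phys. Soc. Jpn. {\bf 65} (1996)
891, arXiv:cond-mat/9507087.
\bibitem{OV} R.~Or\'us and G.~Vidal, Phys. Rev. B {\bf 80} (2009) 094403.
\bibitem{Fast} M.~T.~Fishman, L.~Vanderstraeten, V.~Zauner-Stauber,
J.~Haegeman and F.~Verstraete, Phys. Rev. B {\bf 98} (2018) 235148;
Y.~Zhang and P.~Corboz, arXiv:2607.15158.
\bibitem{MP} G.~Woolls {\it et al.}, arXiv:2609.05598;
I.~Lukin and A.~Sotnikov, arXiv:2610.00631.
\bibitem{CR} Y.-b.~Chan and A.~Rechnitzer, arXiv:1210.5189 and
arXiv:1411.7442.
\bibitem{Ono} S.~Ono, Y.~Zhang and H.~C.~Po, arXiv:2603.17856.
\bibitem{KR} T.~Kennedy and S.~Rychkov, J. Stat. Phys. {\bf 187} (2022) 33.
\bibitem{BP} S.~Midha, Y.~F.~Zhang, D.~Malz, D.~A.~Abanin and
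S.~Gopalakrishnan, arXiv:2604.21919.
\bibitem{LVV} Z.~Landau, U.~Vazirani and T.~Vidick, Nature Phys. {\bf 11}
(2015) 566.
\bibitem{VC} F.~Verstraete and J.~I.~Cirac, Phys. Rev. B {\bf 73} (2006)
094423.
\bibitem{CW} N.~J.~Calkin and H.~S.~Wilf, SIAM J. Discrete Math. {\bf 11}
(1998) 54.
\bibitem{Grover} T.~Grover, arXiv:2611.07400.
\bibitem{Hubig} C.~Hubig, J.~Haegeman and U.~Schollw\"ock, Phys. Rev. B
{\bf 97} (2018) 045125.
\bibitem{Mirsky} L.~Mirsky, Quart. J. Math. {\bf 11} (1960) 50.
\bibitem{Low} W.~Hackbusch, B.~N.~Khoromskij and E.~E.~Tyrtyshnikov,
Numer. Math. {\bf 109} (2008) 365; M.~Bachmayr and W.~Dahmen,
Found. Comput. Math. {\bf 15} (2015) 839.
\bibitem{Georgii} H.-O.~Georgii, {\it Gibbs Measures and Phase Transitions}
(de Gruyter, 1988), Chap.~8.
\bibitem{DSS} J.~Ding, J.~Song and R.~Sun, Probab. Theory Relat. Fields
{\bf 186} (2023) 477, arXiv:2107.09243, Theorem 1.1.
\bibitem{ABF} M.~Aizenman, D.~J.~Barsky and R.~Fern\'andez, J. Stat. Phys.
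{\bf 47} (1987) 343.
\bibitem{KW} H.~A.~Kramers and G.~H.~Wannier, Phys. Rev. {\bf 60} (1941) 252.
\bibitem{OHA} K.~Okunishi, Y.~Hieida and Y.~Akutsu, Phys. Rev. E {\bf 59}
(1999) R6227.
\end{thebibliography}
\end{document}
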